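\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title{Apparent chaos and scaling in stochastic river flow: exact limits of the standard estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A low fractional correlation dimension, a positive Lyapunov exponent, multifractal scaling and the rejection of linear surrogates are jointly taken as evidence of chaos in river flow. We determine what these methods measure for a class of catchments driven by independent random inputs, which includes the exponential store of TOPMODEL. For long noise-free records and small radii, we prove that the Takens--Theiler estimator converges to $2\kappa$ in every embedding dimension $m>2\kappa$, where $\kappa$ is the exponent of the low-flow distribution. The slope of the stretching factor converges to the mean scaled net input $\mu>0$. Neither limit depends on the dynamics at ordinary flows. For the exponential store the true Lyapunov exponent is $-\mu$, so the estimator returns the correct magnitude with the wrong sign. Hurst exponents and R\'enyi dimensions of the reconstruction depend on their order, and neither of the usual null models has a dimension plateau. Every pair of positive limits occurs, including the values $2.60$ and $0.014\ \mathrm{day}^{-1}$ reported for the Karoon River. Two checks are shown to separate this mechanism from deterministic dynamics.
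\end{abstract}

\maketitle

\section{Introduction}

River discharge is the response of a storage system to irregular weather. Its irregularity may be generated by a few unstable degrees of freedom, or it may be inherited from the forcing of a stable catchment. The distinction matters in practice, because only in the first case can past discharge alone yield accurate forecasts. Methods of chaos theory have long been used to decide the question \cite{Sivakumar}, and positive Lyapunov exponents of river records continue to be read as dynamical instability \cite{Mihailovic}.

Each method has known weaknesses. Coloured noise can display a finite correlation dimension \cite{Osborne}, although this effect is tied to short records and temporally close pairs \cite{Theiler91}. Cutler \cite{Cutler} showed that a finite correlation dimension does not in general imply determinism. In hydrology, Schertzer et al.\ \cite{Schertzer} and Koutsoyiannis \cite{Koutsoyiannis} showed that multifractality, dry periods and skewness can depress dimension estimates. Positive Lyapunov estimates have also been obtained from random series \cite{Dammig,Tanaka}. The work closest to ours concerns on--off intermittency \cite{Platt}, for which Graf von Hardenberg et al.\ \cite{Hardenberg} found numerically that standard analyses fail to reveal whether the driver is chaotic or random.

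The usual remedy is to combine several methods \cite{Provenzale}. De Domenico and Ghorbani \cite{DG} did so for six years of daily flow in the Karoon River. They obtained $D_2=2.60\pm0.07$ and $\lambda_{max}=0.014\pm0.001\ \mathrm{day}^{-1}$, found order-dependent Hurst exponents and R\'enyi dimensions, and rejected two kinds of surrogates. They concluded that the flow is governed by about three variables and is predictable for 48 days. The reasoning behind such a conclusion is that a stochastic process will not pass all the tests at once, at least when the record is long and clean and temporal neighbours are excluded.

We prove that this reasoning fails for a standard rainfall--runoff model, and we identify the quantities that the estimators measure instead. To our knowledge, no earlier work derives the limits of both the dimension estimator and the Lyapunov estimator for a stochastic process that they jointly classify as chaotic. Our theorems concern the statistics computed from a single record. They hold for every delay, every sufficiently large embedding dimension and long Theiler windows.

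We first describe the model and the estimators. We then derive their limits, apply the results to the Karoon values, and give two checks that detect the mechanism. The study is analytical, and no data or simulations are used.

\section{Methods}

\subsection{Catchment model}

In the exponential store \cite{Beven,Kirchner}, discharge is $Q=Q_0e^{S/S_0}$, where $S$ is storage. Without input, $dS/dt=-Q$, so $1/Q$ grows at the constant rate $1/S_0$. Put $x=Q\Delta t/S_0$ with $\Delta t$ equal to one day. Let the store drain for a day and then receive a net input $S_0W$, rainfall minus evaporation. This gives $x_{n+1}=e^{W_{n+1}}x_n/(1+x_n)$. We study the larger class
\begin{equation}\label{model}
x_{n+1}=e^{W_{n+1}}f(x_n),\qquad f(x)=\frac{x}{1+x\,u(x)},
\end{equation}
where $u$ is any measurable function with $0<u_-\le u\le u_+<\infty$. The exponential store is the case $u\equiv1$. In general $f$ need not be monotone or continuous.

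The inputs $W_n$ are independent, with a common density $g\le g_+$ that vanishes outside $[-b,b]$. We assume that $\mu=\E W>0$ and that $g$ is bounded below by a positive constant on some interval of negative numbers. The function $\beta\mapsto\E e^{-\beta W}$ is strictly convex, has slope $-\mu$ at zero and tends to infinity. Hence there is a unique $\kappa>0$ with
\begin{equation}\label{kappa}
\E e^{-\kappa W}=1,
\end{equation}
and $\E e^{-\beta W}<1$ for $0<\beta<\kappa$.

The state lies in $(0,x_{max}]$ with $x_{max}=e^b/u_-$. Two elementary facts will be used throughout:
\begin{itemize}
\item[(F1)] $|\log x_{n+1}-\log x_n|\le B:=b+\log(1+u_+x_{max})$.
\item[(F2)] Given the history up to any time before $n$, $\log x_n$ has a density bounded by $g_+$.
\end{itemize}
The reciprocal $y_n=1/x_n$ obeys $y_{n+1}=e^{-W_{n+1}}(y_n+u(x_n))$. With $\sigma_k=W_1+\dots+W_k$ and $\sigma_0=0$, iteration gives
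\begin{equation}\label{path}
x_t=\frac{x_0\,e^{\sigma_t}}{1+x_0\sum_{k=0}^{t-1}u(x_k)e^{\sigma_k}}.
\end{equation}
We work with the stationary process, which exists by Lemma \ref{mix}. Adding a constant baseflow or changing units does not alter the exponents derived below.

\subsection{Phase space reconstruction}

For fixed integers $m,\tau\ge1$, the delay vectors are
\[
\s_n=(x_n,x_{n-\tau},\dots,x_{n-L}),\qquad L=(m-1)\tau,
\]
and $|\cdot|$ is the maximum norm. By (F1), any two coordinates of $\s_n$ differ by a factor of at most $e^{BL}$. We use the vectors $\s_1,\dots,\s_N$, and their successors when needed. Pairs with $|i-j|\le w$ are excluded, where the Theiler window satisfies
\[
(\log N)^2\le w=o(N).
\]
The letters $K$ and $c$ denote positive constants that may change between lines. They may depend on the model and on fixed parameters such as $m$ and $\tau$, but not on $N$, the radius $\epsilon$ or the evolution time $t$.

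\subsection{Correlation dimension method}

The correlation sum $\hat C(\epsilon)$ is the fraction of admissible pairs with $|\s_i-\s_j|\le\epsilon$ \cite{GP}. Its population version is $C_m(\epsilon)=\Prob(|\s-\s'|\le\epsilon)$, where $\s,\s'$ are independent stationary delay vectors. As in \cite{DG}, we use the Takens--Theiler estimator \cite{Theiler88}
\[
D_2^{TT}(\epsilon)=\hat C(\epsilon)\Big/\int_0^\epsilon\hat C(\epsilon')\,\frac{d\epsilon'}{\epsilon'}.
\]

\subsection{Lyapunov exponent method}

Let $\mathcal U_i=\{j\le N:\ |i-j|>w,\ |\s_i-\s_j|\le\epsilon\}$, and let $\mathcal R$ be the set of $i\le N$ for which $\mathcal U_i$ is not empty. The stretching factor is
\begin{equation}\label{stretch}
S(t)=\frac1{|\mathcal R|}\sum_{i\in\mathcal R}\log\Big[\frac1{|\mathcal U_i|}\sum_{j\in\mathcal U_i}d_{ij}(t)\Big],\qquad d_{ij}(t)=|\s_{i+t}-\s_{j+t}|.
\end{equation}
This is the fixed-radius form \cite{Kantz} of the divergence method \cite{Rosenstein}, and it is the form described in \cite{DG}. The estimate $\hat\lambda_T$ is the least-squares slope of $S(t)$ over $t=1,\dots,T$.

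The true exponent measures sensitivity to the initial state under the same forcing:
\[
\lambda_{true}=\lim_{t\to\infty}t^{-1}\log|\partial x_t/\partial x_0|,
\]
whenever the derivative and the limit exist.

\subsection{Hurst exponent and R\'enyi dimensions}

Put $X_\nu=\sum_{n=1}^\nu(x_n-\E x_n)$. By the ergodic theorem, the structure function of order $q>0$ tends to $\E|X_\nu|^q$ for a long record. The Hurst exponent measured between lags $\nu_1<\nu_2$ therefore tends to
\[
H(q)=\frac{\log(\|X_{\nu_2}\|_q/\|X_{\nu_1}\|_q)}{\log(\nu_2/\nu_1)},\qquad \|X\|_q=(\E|X|^q)^{1/q}.
\]
Let $p_k$ be the probabilities that $\s_n$ falls in the boxes of a grid of side $\epsilon$. The R\'enyi dimension $D_q(m)$ is the limit as $\epsilon\to0$ of $(1-q)^{-1}\log\sum_kp_k^q$ divided by $\log(1/\epsilon)$. At $q=1$ the Shannon entropy is used.

\subsection{Probabilistic tools}

\emph{Harris' theorem} \cite{HM}. Let a Markov kernel $P$ and a function $V\ge0$ satisfy $PV\le\rho_0V+K_0$ with $\rho_0<1$. Suppose that, for some $R>2K_0/(1-\rho_0)$, all the measures $P(x,\cdot)$ with $V(x)\le R$ dominate a common nonzero measure. Then $P$ has a unique invariant law $\pi$, $V$ is $\pi$-integrable, and $\|P^n(x,\cdot)-\pi\|_{TV}\le K\rho^n(1+V(x))$ for some $\rho<1$.

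\emph{Goldie's theorem} \cite[Theorem 2.3 and Corollary 2.4]{Goldie}, which extends Kesten's \cite{Kesten}. Let $Y>0$ be independent of $(A,\Psi)$, where $A>0$ and $\Psi$ is a random positive function, and let $\Psi(Y)$ have the law of $Y$. Suppose that $\log A$ is nonarithmetic, $\E A^\kappa=1$, $\E A^\kappa\log^+A<\infty$ and $\E|\Psi(Y)^\kappa-(AY)^\kappa|<\infty$. Then $0<\E[A^\kappa\log A]<\infty$ and
\[
\lim_{z\to\infty}z^\kappa\,\Prob(Y>z)=\frac{\E[\Psi(Y)^\kappa-(AY)^\kappa]}{\kappa\,\E[A^\kappa\log A]}.
\]

\emph{Hoeffding's maximal inequality} \cite{Hoeffding}. For $M=\max_{0\le k\le t}|\sigma_k-\mu k|$ we have $\Prob(M\ge z)\le2e^{-z^2/(2b^2t)}$. In particular, $\E e^{M/\sqrt t}\le K$.

\section{Model analysis and results}

\subsection{Mixing and low flows}

\begin{lemma}\label{mix}
The chain (\ref{model}) has a unique stationary law. For some $\rho<1$, the joint law of $(x_n)_{n\le0}$ and $(x_n)_{n\ge k}$ is within $K\rho^k$ in total variation of the product of their laws.
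\end{lemma}

\begin{proof}
Take $\beta=\min(1,\kappa/2)$, $V=y^\beta$ and $\rho_0=\E e^{-\beta W}<1$. Then $PV\le\rho_0(V+u_+^\beta)$, so $P^kV\le\rho_0^kV+K_0$ with $K_0$ independent of $k$. Fix $R>2K_0/(1-\rho_0)$. In the variable $v=\log x$, the set $\{V\le R\}$ is a bounded interval.

Choose $\alpha>2\delta>0$ with $g\ge g_->0$ on $[-\alpha-2\delta,-\alpha+2\delta]$, and choose $v_0$ with $\log(1+u_+e^{v_0})\le\delta$. Every input in that interval lowers $v$ by at least $\alpha-2\delta$. Together with (F1), this shows that after a fixed number $k_0$ of steps the chain lies in a fixed bounded interval $J\subset(-\infty,v_0]$, with probability bounded below uniformly on $\{V\le R\}$.

From any $v\le v_0$, the next increment has density at least $g_-$ on $I=[-\alpha-\delta,-\alpha+\delta]$. Such increments keep the chain below $v_0$. The displacement over $k_1\ge2$ further steps therefore has density at least $g_-^{k_1}1_I^{*k_1}$. This convolution is continuous and positive inside an interval of length $2\delta k_1$. If $2\delta k_1>|J|+1$, its translates by the points of $J$ have a common positive lower bound on an interval.

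Harris' theorem now applies to $P^{k_0+k_1}$. Its invariant law $\pi$ is unique, so $\pi P=\pi$. Since $P$ does not increase total variation distance, $\|P^k(x,\cdot)-\pi\|_{TV}\le K\rho^k(1+V(x))$ for all $k$ and some $\rho<1$. Integrating against $\pi$ and using the Markov property proves the claim.
\end{proof}

Put $\ell=(\log N)^2/2$. By Lemma \ref{mix}, up to four blocks of the record that are separated by gaps of at least $\ell/2$ may be replaced by independent blocks. The total variation error is $\eta=K\rho^{\ell/2}$, which is smaller than every power of $1/N$. We call this step \emph{decoupling}.

\begin{lemma}\label{low}
There is $c_0>0$ such that $\Prob(x_n\le v)\sim c_0v^\kappa$ as $v\to0$. The density of $x_n$ is at most $Kx^{\kappa-1}$, and the density of $\s_n$ is at most $K|\s|^{\kappa-m}$. Moreover,
\begin{equation}\label{ball}
\varphi_\epsilon(\s):=\Prob(|\s'-\s|\le\epsilon\mid\s)\le K\epsilon^m\max(|\s|,\epsilon)^{\kappa-m}.
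\end{equation}
\end{lemma}

\begin{proof}
Iterating the recursion for $y_n$ backwards gives
\[
y_n\le u_+\sum_{k\ge0}e^{-(W_n+\dots+W_{n-k})}.
\]
By Minkowski's inequality or subadditivity, $\E y_n^\beta<\infty$ for all $0<\beta<\kappa$. Apply Goldie's theorem with $Y=y_n$, $A=e^{-W_{n+1}}$ and $\Psi(y)=A(y+u(1/y))$. The difference $\Psi(Y)^\kappa-(AY)^\kappa$ is positive. Its mean is at most $u_+^\kappa$ if $\kappa\le1$, and at most $K(1+\E Y^{\kappa-1})$ if $\kappa>1$. This gives the first claim.

The density of $\log x_{n+1}$ at $v$ is
\[
\E\,g(v-\log f(x_n))\le g_+\Prob(x_n\le e^{v+B})\le Ke^{\kappa v}.
\]
By (F2), the logarithms of the $m$ coordinates of $\s_n$ then have joint density at most $Kx_{n-L}^\kappa g_+^{m-1}$. The coordinates are comparable, so the change of variables gives the bound $K|\s|^{\kappa-m}$.

If $|\s|>2\epsilon$, integrating this bound over the ball gives (\ref{ball}). Otherwise $\varphi_\epsilon(\s)\le\Prob(x_n\le3\epsilon)\le K\epsilon^\kappa$, which again gives (\ref{ball}).
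\end{proof}

\subsection{Correlation dimension}

\begin{theorem}\label{dim}
For every $m>2\kappa$ and every $\tau$, there is $A_m\in(0,\infty)$ with $C_m(\epsilon)\sim A_m\epsilon^{2\kappa}$ as $\epsilon\to0$. If $\epsilon=N^{-\gamma}$ with $0<\gamma<1/\kappa$, then
\[
D_2^{TT}(\epsilon)\longrightarrow2\kappa\quad\text{in probability as }N\to\infty.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the correlation integral.} Let $\omega_\epsilon$ be $\epsilon^{-\kappa}$ times the law of $\s_L/\epsilon$. By (\ref{path}), $\s_L=x_0\Pi+O(x_0^2)$, where $\Pi=(e^{\sigma_L},e^{\sigma_{L-\tau}},\dots,1)$ is bounded and independent of $x_0$. By Lemma \ref{low}, for every continuous $\psi$ with compact support in $[0,\infty)^m$,
\[
\int\psi\,d\omega_\epsilon\longrightarrow\int_0^\infty\E\psi(v\Pi)\,c_0\kappa v^{\kappa-1}dv=:\int\psi\,d\omega.
\]
Each $\omega_\epsilon$ has density at most $K|\s|^{\kappa-m}$, and hence so does $\omega$. The boundary of $E=\{(\s,\s'):|\s-\s'|\le1\}$ is therefore null for $\omega\otimes\omega$. For $R\ge2$, the part of $E$ with $|\s|>R$ has $\omega_\epsilon\otimes\omega_\epsilon$-measure at most
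\[
K\int_{|\s|>R}|\s|^{2\kappa-2m}d\s\le KR^{2\kappa-m},
\]
uniformly in $\epsilon$. It follows that
\[
\epsilon^{-2\kappa}C_m(\epsilon)=(\omega_\epsilon\otimes\omega_\epsilon)(E)\to(\omega\otimes\omega)(E)=:A_m<\infty.
\]
The limit is positive because $\omega([0,1]^m)>0$.

\emph{Step 2: the correlation sum.} Fix $v\in(0,1]$, and put $\delta=v\epsilon$ and $h_{ij}=1\{|\s_i-\s_j|\le\delta\}$. Decoupling gives $\E\hat C(\delta)=C_m(\delta)+O(\eta)$.

Call two indices linked if they differ by at most $\ell$. Since $w\ge2\ell$, the links between two admissible pairs $\{i,j\}$ and $\{k,l\}$ form a matching. There are three cases.
\begin{itemize}
\item With no link, the covariance of $h_{ij}$ and $h_{kl}$ is $O(\eta)$.
\item There are $O(N^3\ell)$ choices with exactly one link, say between $i$ and $k$. By (\ref{ball}), $\varphi_\delta\le K\delta^\kappa$. Decoupling $j$ and $l$ gives
\[
\E h_{ij}h_{kl}\le\E[\varphi_\delta(\s_i)\varphi_\delta(\s_k)]+O(\eta)\le K\delta^{3\kappa}+O(\eta).
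\]
\item There are $O(N^2\ell^2)$ choices with two links. For these, $\E h_{ij}h_{kl}\le\E h_{ij}\le K\delta^{2\kappa}+O(\eta)$.
\end{itemize}
Consequently
\[
\frac{\operatorname{Var}\hat C(\delta)}{C_m(\delta)^2}\le K\Big[\frac{\ell}{N\delta^\kappa}+\Big(\frac{\ell}{N\delta^\kappa}\Big)^2+\frac{\eta}{\delta^{4\kappa}}\Big]\longrightarrow0.
\]
Thus $\hat C(v\epsilon)/C_m(\epsilon)\to v^{2\kappa}$ in $L^1$ for each fixed $v$.

\emph{Step 3: the integral.} Let $i<j$ and $\delta\le1/4$. Treating $x_i\le\sqrt\delta$ by Lemma \ref{low} and $x_i>\sqrt\delta$ by (F2), we get $\Prob(|x_i-x_j|\le\delta)\le K\delta^{2\beta}$ with $\beta=\min(1,\kappa)/4$. Hence
\[
\E\hat C(\delta)\le C_m(\delta)+\min(\eta,K\delta^{2\beta})\le C_m(\delta)+K\eta^{1/2}\delta^\beta.
\]
For large $N$ this gives $\E\hat C(v\epsilon)/C_m(\epsilon)\le K(v^{2\kappa}+v^\beta)$ for all $v\in(0,1]$. The bound is integrable against $dv/v$. By dominated convergence,
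\[
\frac1{C_m(\epsilon)}\int_0^1\hat C(v\epsilon)\frac{dv}v\longrightarrow\frac1{2\kappa}\quad\text{in }L^1.
\]
Combining this with Step 2 at $v=1$ proves the theorem.
\end{proof}

\subsection{Largest Lyapunov exponent}

Let $m>2\kappa$ and $\epsilon=N^{-\gamma}$ with $1/m<\gamma<1/\kappa$. These radii are also covered by Theorem \ref{dim}. They are small in the sense that $N\epsilon^m\to0$, so a vector at ordinary flow rarely has a neighbour. Define
\begin{equation}\label{scale}
r=(N\epsilon^m)^{1/(m-\kappa)},\qquad n_*=Nr^\kappa=(r/\epsilon)^m,\qquad t_N=\lfloor\mu^{-1}\log(1/r)\rfloor.
\end{equation}
The quantities $1/r$, $r/\epsilon$ and $n_*$ are all positive powers of $N$. The level $r$ is the flow at which a delay vector has about one neighbour.

\begin{theorem}\label{lyap}
There are events $\Omega_N$ with $\Prob(\Omega_N)\to1$ such that, for large $N$ and every $1\le t\le t_N$,
\begin{equation}\label{line}
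\E\big[1_{\Omega_N}\,|S(t)-\log r-\mu t|\big]\le K\sqrt t.
\end{equation}
Consequently, if $T\to\infty$ with $T\le t_N$, then $\hat\lambda_T=\mu+O_P(T^{-1/2})$.
\end{theorem}

Thus the stretching factor follows a line of slope $\mu$ until the distances reach the size of the whole record.

\begin{proof}
\emph{Step 1: there are at least $cn_*$ reference points.} Fix a small $a>0$ and let $\mathcal A=\{i\le N:ar/2<x_i\le ar\}$. By Lemma \ref{low}, $\E|\mathcal A|\sim c_1a^\kappa n_*$ with $c_1=c_0(1-2^{-\kappa})$. Decoupling gives $\operatorname{Var}|\mathcal A|\le K\ell n_*+N^2\eta=o(n_*^2)$.

The vectors indexed by $\mathcal A$ lie in $[0,e^{BL}ar]^m$. For large $N$, this cube meets at most $(2e^{BL}a)^mn_*$ grid boxes of side $\epsilon$. Since $m>\kappa$, we can fix $a$ so that $(2e^{BL}a)^m\le c_1a^\kappa/2$. At most $c_1a^\kappa n_*/2$ indices of $\mathcal A$ are then alone in their box.

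Every other $i\in\mathcal A$ either belongs to $\mathcal R$ or shares its box with some $j\in\mathcal A$ with $0<|i-j|\le w$. By (F2), the expected number of such pairs with $|i-j|\le\ell$ is at most $Kn_*\ell\epsilon/r$. By decoupling and (\ref{ball}), the expected number with $\ell<|i-j|\le w$ is at most
\[
KNw\,(r^\kappa\epsilon^mr^{\kappa-m}+\eta)=Kn_*w/N+o(1).
\]
Both bounds are $o(n_*)$. Therefore $\Omega_N=\{|\mathcal R|\ge c_1a^\kappa n_*/4\}$ has probability tending to one.

\emph{Step 2: a bound for one pair.} Put
\[
\xi_i=|\log(x_i/r)|,\qquad M_i=\max_{0\le k\le t}|W_{i+1}+\dots+W_{i+k}-\mu k|.
\]
Since $e^{\mu t}\le1/r$, the denominator in (\ref{path}), started at time $i$, lies between $1$ and $1+K(x_i/r)e^{M_i}$. Hence
\begin{equation}\label{single}
-K-2\xi_i-2M_i\le\log(x_{i+t}/r)-\mu t\le\log(x_i/r)+M_i.
\end{equation}
For $j\in\mathcal U_i$ we have $x_j\le x_i+r$, so $\log(x_j/r)\le\xi_i+\log2$. Also,
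\[
x_{i+t}\,e^{-\Lambda_{ij}}\le d_{ij}(t)\le e^{BL}\max(x_{i+t},x_{j+t}),\qquad \Lambda_{ij}=\log^+\frac1{|1-x_{j+t}/x_{i+t}|}.
\]
Set $\Delta_{ij}=\log d_{ij}(t)-\log r-\mu t$. Applying (\ref{single}) to $i$, and its upper bound to $j$, gives
\begin{equation}\label{pair}
|\Delta_{ij}|\le K+2\xi_i+V_{ij},\qquad V_{ij}=2M_i+M_j+\Lambda_{ij}.
\end{equation}

Apply (F2) to the later of $x_{i+t}$ and $x_{j+t}$. It shows that the logarithm of their ratio has density at most $g_+$, so $\Prob(\Lambda_{ij}>z)\le Ke^{-z}$. With $\theta=1/(12\sqrt t)$, H\"older's and Hoeffding's inequalities give
\begin{equation}\label{mom}
\E e^{2\theta V_{ij}}\le K.
\end{equation}
The same argument gives (\ref{mom}) conditionally on $\s_i$ and $\s_j$ when the blocks $[i-L,i+t]$ and $[j-L,j+t]$ are replaced by independent ones. Here we use $t\ge1$.

\emph{Step 3: all the neighbours of one point.} Let $Y_i=\sum_{j\in\mathcal U_i}e^{\theta V_{ij}}$. If $i\in\mathcal R$, then $Y_i\ge1$ and $\max_{j\in\mathcal U_i}V_{ij}\le\theta^{-1}\log Y_i$. So (\ref{pair}) yields
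\begin{equation}\label{max}
1\{i\in\mathcal R\}\max_{j\in\mathcal U_i}|\Delta_{ij}|\le K\sqrt t\,(1+\xi_i)\log(1+Y_i).
\end{equation}
Put $z_i=(x_i/r)^{\kappa-m}$. By (\ref{ball}) and (\ref{scale}), $\varphi_\epsilon(\s_i)\le Kz_i/N$. Concavity of the logarithm gives
\[
\log(1+Y_i)\le\log(1+z_i)+\frac{Y_i}{1+z_i}.
\]
After multiplication by $1+\xi_i$, the last term is the sum over $|j-i|>w$ of
\[
\psi_{ij}=\frac{1+\xi_i}{1+z_i}\,1\{|\s_i-\s_j|\le\epsilon\}\,e^{\theta V_{ij}}.
\]
For independent blocks, the conditional form of (\ref{mom}) bounds the mean of $\psi_{ij}$ by
\[
\frac KN\,\E\Big[(1+\xi_i)\frac{z_i}{1+z_i}\Big]\le\frac KN\,\E[(1+\xi_i)\log(1+z_i)].
\]

Since $t\le K\log N$, the two blocks can be decoupled. The factor $(1+\xi_i)/(1+z_i)$ is at most $K\log N$. By (\ref{mom}), $\psi_{ij}$ therefore has second moment at most $K(\log N)^2$ under both the true law and the product law. By the Cauchy--Schwarz inequality, decoupling changes its mean by at most $K\eta^{1/2}\log N$. The sum of these errors over $j$ is $o(r^\kappa)$. Using the density bound of Lemma \ref{low}, we obtain
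\begin{align*}
\E[(1+\xi_i)\log(1+Y_i)]&\le K\,\E[(1+\xi_i)\log(1+z_i)]+o(r^\kappa)\\
&\le Kr^\kappa\int_0^\infty(1+|\log v|)\log(1+v^{\kappa-m})\,v^{\kappa-1}dv+o(r^\kappa).
\end{align*}
The integral converges because $m>2\kappa>0$.

\emph{Step 4: conclusion.} Summing (\ref{max}) over $i$ gives
\[
\E\sum_{i\in\mathcal R}\max_{j\in\mathcal U_i}|\Delta_{ij}|\le Kn_*\sqrt t.
\]
The logarithm of an average lies between the smallest and the largest logarithm. Dividing by $|\mathcal R|\ge cn_*$ on $\Omega_N$ proves (\ref{line}).

Finally, $\hat\lambda_T-\mu$ is a linear combination of the errors in (\ref{line}). Its weights are $(t-\bar t)/\sum_{t'}(t'-\bar t)^2$ with $\bar t=(T+1)/2$, and their absolute values sum to at most $4/T$. Hence $\E[1_{\Omega_N}|\hat\lambda_T-\mu|]\le KT^{-1/2}$.
\end{proof}

The proof controls every neighbour. The theorem therefore also holds if (\ref{stretch}) uses only the nearest member of $\mathcal U_i$, or the mean of the logarithms, or the scalar distance $|x_{i+t}-x_{j+t}|$.

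\begin{proposition}\label{true}
For the exponential store, $\lambda_{true}=-\mu$. For every $h>0$, the class (\ref{model}) also contains a Lipschitz map with $\lambda_{true}=\mu+h$. In both cases $\hat\lambda_T\to\mu$ under the conditions of Theorem \ref{lyap}.
\end{proposition}

\begin{proof}
If $u\equiv1$, two solutions with the same inputs satisfy $y_t-y_t'=e^{-\sigma_t}(y_0-y_0')$. Thus $\partial x_t/\partial x_0=(x_t/x_0)^2e^{-\sigma_t}$. Lemma \ref{low} and the Borel--Cantelli lemma give $t^{-1}\log x_t\to0$ almost surely, so $\lambda_{true}=-\mu$.

For the second claim, let $f$ zigzag between the curves $x/(1+2x)$ and $x/(1+x)$ with slopes $\pm e^h$. This is possible because both curves have slopes in $(0,1]$. The corners accumulate only at zero, and $1\le u\le2$. The chain almost surely avoids the corners, so $|\partial x_t/\partial x_0|=e^{\sigma_t+ht}$.
\end{proof}

The prediction horizon of \cite{DG} is $\lambda_{max}^{-1}\log1.96$, the time for an initial error to grow by the factor $1.96$. It does not depend on the size of that error. In the model, however, $x_{n+1}$ has conditional density at most $K/x_n$ given the past. Every forecast $\hat x_{n+1}$ based on past flows therefore satisfies
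\begin{equation}\label{forecast}
\Prob(|x_{n+1}-\hat x_{n+1}|\le\alpha)\le\E\min(1,K\alpha/x_n)\longrightarrow0\qquad(\alpha\to0).
\end{equation}
At fine tolerances, even the one-day forecast fails with probability close to one.

\subsection{Hurst exponents and R\'enyi dimensions}

\begin{proposition}\label{hurst}
For the exponential store, let $\nu_2=k\nu_1$ with an integer $k\ge2$. Then $1/2<H(2)<1$, and $H(q)$ is not constant on any interval of $q$.
\end{proposition}

\begin{proof}
For fixed inputs, $x_n$ is strictly increasing in $x_0$. Hence $c_n=\operatorname{Cov}(x_0,x_n)>0$ for $n\ge1$. It follows that
\[
\frac{\E X_\nu^2}{\nu}=\operatorname{Var}x_0+2\sum_{n\ge1}(1-n/\nu)_+c_n
\]
is strictly increasing in $\nu$, so $H(2)>1/2$.

The sum $X_{\nu_2}$ consists of $k$ blocks, each distributed as $X_{\nu_1}$. By (F2) these blocks are not almost surely equal. Minkowski's inequality is therefore strict, and $H(2)<1$.

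Let $b_+$ be the essential supremum of $W$. Then $y_n\ge\sum_{j\ge1}e^{-jb_+}$, so $x_n\le e^{b_+}-1$. A long run of inputs near $b_+$ keeps the flow arbitrarily close to this bound for $\nu$ days, and such a run has positive probability. By Lemma \ref{low} and (F1), the flow can also stay arbitrarily close to zero for $\nu$ days. Thus $\|X_\nu\|_\infty=\nu\|X_1\|_\infty$, and $H(q)\to1$ as $q\to\infty$. The function $H$ is real analytic on $(0,\infty)$ and is not constant, so it is constant on no interval.
\end{proof}

\begin{proposition}\label{renyi}
For every model (\ref{model}) and all $m$ and $\tau$,
\[
D_q(m)=m\quad(0\le q\le1),\qquad D_q(m)=\min\Big(m,\frac{q\kappa}{q-1}\Big)\quad(q>1).
\]
\end{proposition}

\begin{proof}
Let $q>1$. At most $K\epsilon^{-m}$ boxes have positive mass, so H\"older's inequality gives $\sum p_k^q\ge c\epsilon^{m(q-1)}$. By Lemma \ref{low}, the box at the origin gives $\sum p_k^q\ge c\epsilon^{q\kappa}$.

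Conversely, there are at most $K(1+j)^{m-1}$ boxes at distance $j\epsilon$ from the origin, and each has mass at most $K\epsilon^\kappa(1+j)^{\kappa-m}$. Summing over $j\le x_{max}/\epsilon$ gives
\[
\sum p_k^q\le K\max(\epsilon^{q\kappa},\epsilon^{m(q-1)})\log(1/\epsilon).
\]
This proves the formula for $q>1$, and in particular $D_q(m)=m$ for $q$ slightly above $1$. R\'enyi entropy is nonincreasing in $q$ and is at most the logarithm of the number of occupied boxes. The formula for $0\le q\le1$ follows.
\end{proof}

It is classical that a power-law singularity of a density produces a spectrum of this shape \cite{Ott}. Here the mass of the singularity scales as $\epsilon^\kappa$ in every embedding dimension, because low flows persist through the whole delay window.

\subsection{Surrogates}

The two null hypotheses in \cite{DG} are independent data and a monotone transform of a linear Gaussian process \cite{Theiler92}. In both cases the marginal distribution $F$ of the flow is preserved. The next bound is a weak form of Gaussian decoupling \cite{Klein}.

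\begin{proposition}\label{surr}
Let $\zeta_n$ be a stationary Gaussian sequence with standard normal marginal $\Phi$, and suppose that $p=\sum_{k\in\mathbb Z}|\E\zeta_0\zeta_k|<\infty$. Independent data correspond to $p=1$. The series $F^{-1}(\Phi(\zeta_n))$ has lower correlation dimension at least $m\min(1,\kappa)/p$ in embedding dimension $m$. In particular, it has no plateau.
\end{proposition}

\begin{proof}
The sequence has a spectral density, so the covariance matrix of its delay vector is nonsingular. The eigenvalues of this matrix are at most $p$. The density of the Gaussian delay vector is therefore at most $K\prod_je^{-\zeta_j^2/(2p)}$.

For $p'>p$ and any measurable set $E\subset\mathbb R$, H\"older's inequality gives
\[
\int_Ee^{-\zeta^2/(2p)}d\zeta\le K\,\Prob(\zeta_0\in E)^{1/p'}.
\]
By Lemma \ref{low}, an interval of length $2\epsilon$ has $F$-mass at most $K\epsilon^{\min(1,\kappa)}$. Every ball of radius $\epsilon$ in the reconstruction thus has mass at most $K\epsilon^{m\min(1,\kappa)/p'}$. Let $p'$ decrease to $p$.
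\end{proof}

Both null hypotheses are thus false for the model, and the plateau of Theorem \ref{dim} distinguishes it from them. Their rejection is correct, but it does not imply determinism.

\subsection{The Karoon values}

\begin{corollary}\label{all}
For every $D>0$ and $\lambda>0$ there is an exponential store with independent uniform inputs that has the following properties, for all $m>D$ and all $\tau$:
\begin{enumerate}
\item $D_2^{TT}\to D$ and $\hat\lambda_T\to\lambda$ in probability, for the radii and fitting ranges of Theorem \ref{lyap};
\item $H(q)$ and $D_q(m)$ depend on $q$, and $H(2)>1/2$, for the lags of Proposition \ref{hurst};
\item none of the null models of Proposition \ref{surr} has a dimension plateau;
\item $\lambda_{true}=-\lambda$, and every delay vector has a density in $\mathbb R^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $W$ be uniform on $[\lambda-a,\lambda+a]$, so that $\mu=\lambda$. Equation (\ref{kappa}) with $\kappa=D/2$ reads
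\[
\frac{\sinh(\kappa a)}{\kappa a}=e^{\kappa\lambda},
\]
and it has exactly one solution $a>0$. We have $a>\lambda$, since otherwise $W\ge0$ and $\E e^{-\kappa W}<1$. All the hypotheses on $g$ hold, so the preceding results apply.
\end{proof}

For $D=2.60$ and $\lambda=0.014$, the equation gives $a\approx0.255$. This stable store has a plateau at $2.60$ for all $m\ge3$ and a limiting Lyapunov estimate of $+0.014\ \mathrm{day}^{-1}$. Its nominal horizon is $\log(1.96)/0.014\approx48$ days. Its true exponent is $-0.014\ \mathrm{day}^{-1}$, and its forecasts are limited by (\ref{forecast}).

\subsection{Two checks that detect the mechanism}

Removing low values from the correlation sum \cite{Hardenberg,Koutsoyiannis} and examining the dependence on the radius \cite{Kantz,Cencini} are established precautions. For the class (\ref{model}), both give an exact separation from deterministic dynamics.

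\begin{proposition}\label{checks}
(a) Choose $x_c>0$ with $\Prob(x_n>x_c)>0$, and restrict $C_m(\epsilon)$ to pairs whose first coordinates both exceed $x_c$. For (\ref{model}), the restricted correlation dimension equals $m$ for every $m$. For a stationary Lipschitz observation of a Lipschitz map on a compact invariant set of upper box dimension $d$, it is at most $d$ for every $m$.

(b) Under the hypotheses of Theorem \ref{lyap},
\[
S(1)-\log\epsilon=\frac{1-\gamma\kappa}{m-\kappa}\log N+O_P(1).
\]
If instead $\s_{n+1}$ is a Lipschitz function of $\s_n$ with constant $K$, then $S(1)-\log\epsilon\le\log K$ whenever $S(1)$ is defined.
\end{proposition}

\begin{proof}
(a) Suppose that the delay vectors occupy $\mathcal N(\epsilon)$ boxes. By the Cauchy--Schwarz inequality, the restricted integral is at least $\Prob(x_n>x_c)^2/\mathcal N(\epsilon)$. In the deterministic case the vectors lie in a Lipschitz image of the invariant set, so $\mathcal N(\epsilon)\le\epsilon^{-d-o(1)}$. For (\ref{model}) we have $\mathcal N(\epsilon)\le K\epsilon^{-m}$, and (\ref{ball}) gives the matching upper bound $K\epsilon^m$ on the restricted integral.

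(b) The first claim follows from (\ref{line}) at $t=1$ and (\ref{scale}). The second holds because $d_{ij}(1)\le K\epsilon$ for all neighbours.
\end{proof}

Consider the rule that rejects determinism when $S(1)-\log\epsilon>\sqrt{\log N}$. For noise-free data, both of its error probabilities tend to zero on the two classes in (b).

\section{Discussion}

We have found exact limits for the standard chaos estimators on a class of stochastic catchments. The dimension estimator measures twice the exponent of the low-flow distribution. The Lyapunov estimator measures the mean rate at which the logarithm of flow recovers from drought. Both limits are fixed by the input law, and they are the same whether the catchment contracts or expands perturbations.

One mechanism explains why the two estimators fail together. In a high-dimensional reconstruction, close pairs occur almost exclusively at low flow. Their number reflects how often droughts occur, which produces the plateau. Their later separation reflects the rise of two independent hydrographs, which produces the exponential growth. Agreement between the estimators is therefore not independent confirmation. In the limit studied here, a longer record or a longer Theiler window does not remove the effect.

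The results have definite limits. They are asymptotic, and the fitting range $t_N$ grows only as $\log N$. We do not claim that six years of model output would reproduce the Karoon values, or that the Karoon follows (\ref{model}). Seasonal or correlated inputs, measurement noise, radii with $N\epsilon^m\to\infty$, and nearest-neighbour searches without a radius are not treated. Proposition \ref{surr} concerns the null processes themselves, not the algorithms that generate finite surrogates.

We also do not reproduce every secondary observation of \cite{DG}, such as the anti-persistent range of $H(q)$ or the shape of the forecast error curve. The R\'enyi spectrum in that study is computed from the scalar series. In our model the scalar spectrum varies with $q\ge0$ exactly when $D<2$, so for $D=2.60$ multifractality appears only in the reconstruction. The scalar spectrum is unchanged by shuffling, however, and cannot bear on determinism.

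The question of chaos in the Karoon River therefore remains open, but the combined criterion cannot settle it, even with unlimited perfect data. The theory suggests how such a record should be re-examined. If the present mechanism is responsible, the plateau should equal twice the low-flow exponent of the flow duration curve, after baseflow is subtracted. It should also disappear when low flows are excluded, whereas a plateau produced by a finite-dimensional attractor must stay bounded.

\end{document}
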